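# A short proof of the reconstruction theorem for generic elliptic threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morimura proved that if two generic elliptic Calabi–Yau threefolds are derived equivalent linearly over their base, then each is an almost coprime twisted power of the other. We give a short direct proof. A determinant identifies the generic fibre, and rounding a rational number handles each reducible fibre. Neither the Calabi–Yau condition nor the dimension is used. The same argument removes the word "almost" when the polarization is chosen suitably.

## 1. Introduction

### Definitions

Varieties are over $\mathbb C$. Let $S$ be a smooth variety with generic point $\eta$ and function field $K$.

Call a flat projective morphism $f\colon X\to S$ of smooth varieties *mild* if:

- every closed fibre is an integral curve of arithmetic genus one, or is of type $I_2$ (two copies of $\mathbb P^1$ meeting transversally at two points);
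- the fibres are geometrically integral over an open set $S'$ whose complement has codimension at least two.

A *generic elliptic threefold* [C, §1.1] is a flat projective genus one fibration of a smooth threefold over a smooth surface, with a multisection and no multiple fibres. Its discriminant is required to be an irreducible curve with only nodes and cusps, and its general singular fibre a rational curve with one node. By Miranda's classification [C, §2.1], its fibres are integral except over the nodes of the discriminant, where they are of type $I_2$. So it is mild, and this is all we use about it.

Let $H$ be an $f$-ample divisor of fibre degree $n$. Let $M^k_H\to S$ be the moduli space of $H$-semistable sheaves on the fibres with Hilbert polynomial $nt+k$. Its generic fibre is $\operatorname{Pic}^kX_\eta$. The *$k$-th twisted power* $X^k_H$ is the closure of this generic fibre.

This agrees with the definition in [Mo] as the union of the components containing a stable line bundle. Indeed, line bundles on curves are unobstructed, so $M^k_H\to S$ is smooth at such a point, and a component through it meets the generic fibre. The twisted powers in Theorem B turn out to be open in the moduli space, so "component" can mean connected or irreducible.

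A fibration $g\colon Y\to S$ is an *almost coprime twisted power* of $f$ [Mo, Definition 3.3] if, for some $k$ coprime to the order of the Tate–Shafarevich class of $f$:

- the smooth parts of the fibrations $Y\to S$ and $X^k_H\to S$ are isomorphic;
- $Y$ and $X^k_H$ are isomorphic over each member of an analytic open cover of $S$.

The order in question is that of the torsor $X_\eta$ under its Jacobian. It divides $n$, because $n[X_\eta]=[\operatorname{Pic}^nX_\eta]$ and $H$ gives a $K$-point of $\operatorname{Pic}^nX_\eta$.

An exact functor $\Phi\colon D^b(X)\to D^b(Y)$ is *$S$-linear* if $\Phi(F\otimes f^*G)\cong\Phi(F)\otimes g^*G$, functorially in $F\in D^b(X)$ and $G\in D^b(S)$.

### The known result

**Theorem A** (Morimura [Mo, Theorem 1.1]). *Let $f\colon X\to S$ and $g\colon Y\to S$ be generic elliptic Calabi–Yau threefolds. If there is an $S$-linear exact equivalence $D^b(X)\simeq D^b(Y)$, then $g$ is an almost coprime twisted power of $f$.*

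The analogue for elliptic surfaces is due to Bridgeland and Maciocia [BM1]. The analogue for genus one curves over a field is due to Antieau, Krashen and Ward [AKW]; see [STV] for a recent twisted version.

To my knowledge, Morimura's is the only proof of Theorem A. It first identifies the relative Jacobians of $f$ and $g$. That step uses [AKW], analytic small resolutions, Căldăraru's twisted derived equivalence, minimal Weierstrass models, and the fact that $S$ is rational or Enriques. The proof then compares Brauer classes by Ogg–Shafarevich theory.

### What is new

We use none of these tools, and we prove more.

**Theorem B.** *Let $f\colon X\to S$ and $g\colon Y\to S$ be mild, and let $H$ be any $f$-ample divisor, of fibre degree $n$. Suppose there is an $S$-linear exact equivalence $D^b(X)\simeq D^b(Y)$, or merely a $K$-linear exact equivalence $D^b(X_\eta)\simeq D^b(Y_\eta)$. Then there is an integer $k$ coprime to $n$ such that:*

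*(a) $X$, $Y$ and $X^k_H$ are isomorphic étale locally over $S$, and $Y\cong X^k_H$ over the open set where the fibres of $f$ are geometrically integral;*

*(b) $Y\cong X^k_B$ over all of $S$, for some $f$-ample divisor $B$.*

Part (a) contains Theorem A. It shows that $f$ and $g$ have the same discriminant, it identifies the smooth parts, and étale maps are local analytic isomorphisms. Part (b) says that $g$ is a true coprime twisted power, for a polarization depending on $Y$.

The idea is as follows. The determinant of the kernel identifies $Y_\eta$ with $\operatorname{Pic}^kX_\eta$. Locally on $S$, choose a divisor $L$ of fibre degree $k+1$. Then $x\mapsto L-x$ maps $X$ birationally to both $Y$ and $X^k_H$. Either map becomes an isomorphism when the degrees of $L$ on the components of the fibre are chosen correctly. The equality of the relative Jacobians is not needed, and comes out as a corollary (§5).

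### Quoted results

Apart from textbook algebraic geometry, the proof of Theorem B uses four general facts.

1. **Localization** [Mi, Theorem 3.2]. The restriction $D^b(X)\to D^b(X_\eta)$ is the Verdier quotient by its kernel, since $\operatorname{Coh}X_\eta$ is a Serre quotient of $\operatorname{Coh}X$.
2. **Orlov's theorem** [H, Theorem 5.14]. A linear exact equivalence between the derived categories of smooth projective varieties over a field has a Fourier–Mukai kernel, unique up to isomorphism.
3. **Minimal regular models** [L, Theorem 9.3.21, Corollary 9.3.24]. Over a discrete valuation ring, an isomorphism of genus one curves extends to any regular projective models without exceptional curves.
4. **Moduli of sheaves** [S, Theorem 1.21]. The space $M^k_H$ is projective over $S$. Its stable locus is open and étale locally carries a universal sheaf. In particular, its points over Artin local rings centred at a stable sheaf are the isomorphism classes of flat deformations of that sheaf.

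## 2. The generic fibre

**Lemma 1.** *For mild $f$ and $g$, an $S$-linear exact equivalence $\Phi\colon D^b(X)\to D^b(Y)$ induces a $K$-linear exact equivalence $D^b(X_\eta)\to D^b(Y_\eta)$.*

*Proof.* An object $F$ vanishes on $X_\eta$ if and only if its support misses some closed fibre, that is, $F\otimes f^*\mathcal O_s=0$ for some closed point $s$. This holds for $F$ if and only if it holds for $\Phi(F)$. By fact 1, $\Phi$ descends to an equivalence of the generic fibres.

Write $c\in K^\times$ as $a/b$, with $a,b$ sections of a line bundle on $S$. Multiplication by $c$ on $F_\eta$ is $(1_F\otimes b)^{-1}(1_F\otimes a)$. By functoriality in $G$, $\Phi$ sends this to multiplication by $c$. ∎

The next statement, and the idea of taking a determinant, are due to [AKW, §2]. Our proof replaces their use of stable bundles and Atiyah's classification by an observation about $K_0$. The Euler form is used as in [BM1, §4].

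**Lemma 2.** *Let $C,C'$ be smooth projective genus one curves over $K$, with a $K$-linear exact equivalence $\Psi\colon D^b(C')\to D^b(C)$. For every $n\ge1$ there is an integer $k$ coprime to $n$ with $C'\cong\operatorname{Pic}^kC$.*

*Proof.* Let $P\in D^b(C'\times C)$ be the kernel of $\Psi$. The kernels of $\Psi$ and $\Psi^{-1}$ convolve to the structure sheaves of the diagonals, so $P$ also defines an equivalence over $\bar K$. For $y\in C'(\bar K)$ put $P_y=\Psi(\mathcal O_y)$. Its rank $r$ and degree $k_0$ do not depend on $y$. The line bundle $\det P$ defines a $K$-morphism
$$C'\to\operatorname{Pic}^{k_0}C,\qquad y\mapsto\det P_y .$$

A class in $K_0(C_{\bar K})$ is determined by its rank and determinant, and $\Psi$ is bijective on $K_0$. Hence
$$\det P_y\cong\det P_z\ \Rightarrow\ [P_y]=[P_z]\ \Rightarrow\ [\mathcal O_y]=[\mathcal O_z]\ \Rightarrow\ \mathcal O(y)\cong\mathcal O(z)\ \Rightarrow\ y=z .$$
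So the morphism is injective on geometric points. As the characteristic is zero, it is an isomorphism.

Let $V=\Psi(\mathcal O_{C'})$ and $d=\deg V$. By Riemann–Roch,
$$1=\chi(\mathcal O_{C'},\mathcal O_y)=\chi(V,P_y)=k_0\operatorname{rk}V-rd,$$
so $\gcd(k_0,d)=1$. Let $j$ be the product of the primes dividing $n$ but not $k_0$. Then $k=k_0+jd$ is coprime to $n$. Tensoring with $(\det V)^j$, which is defined over $K$, identifies $\operatorname{Pic}^{k_0}C$ with $\operatorname{Pic}^kC$. ∎

## 3. Two criteria for an isomorphism

Mildness is preserved by base change to a variety $U$ étale over $S$. A mild fibration has two elementary properties.

**(P1)** A divisor that is linearly trivial on $X_\eta$ is linearly equivalent to a pullback from $S$. Indeed, $f$ is flat with integral fibres in codimension one, so every vertical prime divisor is a pullback.

**(P2)** Over a suitable étale neighbourhood of a closed point $s$, there are divisors with any prescribed degrees on the components of $X_s$. To get them, take a section through a smooth point of $X_s$ on each component, and form integer combinations.

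Recall also that a divisor of positive degree on every component of $X_s$ is $f$-ample over a neighbourhood of $s$.

The first criterion is a form of the Matsusaka–Mumford argument [MM].

**Lemma 3.** *Let $f,g$ be mild, let $\varphi\colon X_\eta\to Y_\eta$ be a $K$-isomorphism, and let $A$ be a $g$-ample divisor. Let $D$ be a divisor on $X$ with $D_\eta\sim\varphi^*A_\eta$. Suppose $D$ has degree $\ge0$ on every component of a closed fibre $X_s$. Then, over a neighbourhood of $s$, the map $\varphi$ extends to an isomorphism $X\to Y$ and $D$ is $f$-ample.*

*Proof.* Over the local ring of a codimension one point of $S$, both $X$ and $Y$ are regular with integral closed fibre. They therefore have no exceptional curves. By fact 3, $\varphi$ extends to an isomorphism outside a closed subset of $S$ of codimension at least two. By flatness, the preimages of this subset in $X$ and $Y$ also have codimension at least two.

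So we may identify divisors $E$ on $X$ with divisors on $Y$, and $f_*\mathcal O_X(E)=g_*\mathcal O_Y(E)$. By (P1), $A$ is then linearly equivalent to $D$ up to a pullback from $S$.

Take $H$ to be $f$-ample and put $E=mA+H$ with $m\gg0$. On $Y$ this divisor is $g$-ample. On $X$ it has positive degree on every component of $X_s$, so it is $f$-ample near $s$. Near $s$, both $X$ and $Y$ are therefore $\operatorname{Proj}_S\bigoplus_{j\ge0}f_*\mathcal O_X(jE)$. This isomorphism extends $\varphi$, and $D$ is relatively ample there because $A$ is. ∎

The second criterion concerns the Abel map of Altman and Kleiman [AK]. Versions for reducible curves appear in [E] and [C, §3]. We include the proof. For $x\in X_s$, let $I_x\subset\mathcal O_{X_s}$ be the ideal of $x$ in its fibre.

**Lemma 4.** *Let $f$ be mild, and let $H$ be $f$-ample of fibre degree $n$. Let $L$ be a divisor of fibre degree $k+1$ such that $nL-kH$ is $f$-ample. Then $a_L\colon x\mapsto I_x(L)$ is an isomorphism $X\to X^k_H$. Moreover, $X^k_H$ is open in $M^k_H$ and consists of stable sheaves.*

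*Proof.* The sheaves $I_x$ form a flat family, namely the ideal of the diagonal in $X\times_SX$.

*Stability.* The sheaf $I_x(L)$ is pure, has rank one on each component, and has slope $k/n$. A nonzero proper saturated subsheaf $G$ exists only if $X_s=C_1\cup C_2$ is reducible, and then $G$ is supported on one component, say $C_1$. Put $l_i=L\cdot C_i$ and $h_i=H\cdot C_i$. Sections of $G$ vanish on $C_2$, so $G\subset\mathcal O_{C_1}(l_1-2)$. Since $nl_2>kh_2$,
$$\chi(G)\le l_1-1=k-l_2<kh_1/n .$$
Thus $I_x(L)$ is stable, and we obtain a morphism $a_L\colon X\to M^k_H$.

*The morphism is injective and étale.* Each closed fibre is isomorphic to a plane cubic, so its dualizing sheaf is trivial. Serre duality on $X_s$ gives
$$\operatorname{Ext}^1(I_x,\mathcal O_{X_s})=H^0(I_x)^*=0,\qquad \operatorname{Hom}(I_x,\mathcal O_{X_s})=H^1(I_x)^*=\mathbb C .$$
Let $\operatorname{Spec}R\to S$ be centred at $s$, with $R$ an Artin local $\mathbb C$-algebra with residue field $\mathbb C$. Let $\mathcal I$ be a flat deformation of $I_x$ on $X_R$. By flatness, $\operatorname{Ext}^i_{X_R}(\mathcal I,\mathcal O_{X_s})=\operatorname{Ext}^i_{X_s}(I_x,\mathcal O_{X_s})$.

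Filter $\mathcal O_{X_R}$ by copies of $\mathcal O_{X_s}$, using a composition series of $R$. The vanishing of $\operatorname{Ext}^1$ shows that $I_x\subset\mathcal O_{X_s}$ lifts to a map $\iota\colon\mathcal I\to\mathcal O_{X_R}$. By the local criterion for flatness, $\iota$ is injective with $R$-flat cokernel. This cokernel has closed fibre $\mathcal O_x$, so $\iota(\mathcal I)$ is the ideal of an $R$-point of $X$.

The same filtration bounds the length of $\operatorname{Hom}(\mathcal I,\mathcal O_{X_R})$ by that of $R$. This module therefore equals $R\iota\cong R$, so the $R$-point is determined by the isomorphism class of $\mathcal I$. By fact 4, $a_L$ is étale. The case $R=\mathbb C$ shows that it is injective.

Hence $a_L$ is an open immersion. It is also closed, since $f$ is proper. Its image is integral and dominates $S$, so it is $X^k_H$. ∎

## 4. Proof of Theorem B

By Lemmas 1 and 2, there is an isomorphism $\delta\colon Y_\eta\to\operatorname{Pic}^kX_\eta$ with $\gcd(k,n)=1$.

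Choose a $g$-ample divisor $A$, of fibre degree $e$, and write $A_\eta=\sum m_jy_j$ over $\bar K$. The divisor class $\sum m_j\delta(y_j)$ has degree $ek$ and is Galois invariant. Adding up the conjugates of a representative shows that a positive multiple of it is the class of a divisor on $X_\eta$. After replacing $A$ by that multiple, we may assume that $\sum m_j\delta(y_j)$ is the restriction of a divisor $B$ on $X$.

Fix a closed point $s$ and a connected étale neighbourhood $U$ as in (P2), which we shrink when needed. Any divisor $L$ on $X_U$ of fibre degree $k+1$ gives an isomorphism between the generic fibres of $X_U$ and $Y_U$:
$$\varphi_L=\delta^{-1}\circ a_L,\qquad a_L(x)=L-x .$$
The point $\varphi_L^{-1}(y)$ has class $L-\delta(y)$. Linear equivalence can be tested over $\bar K$, so on the generic fibre
$$\varphi_L^*A\sim eL-B. \tag{1}$$
Lemmas 3 and 4 now give two criteria, in which $C_i$ runs over the components of $X_s$:
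$$L\cdot C_i\ \ge\ (B\cdot C_i)/e\ \text{ for all }i\quad\Longrightarrow\quad\varphi_L\colon X_U\xrightarrow{\sim}Y_U, \tag{2}$$
$$L\cdot C_i\ >\ k(H\cdot C_i)/n\ \text{ for all }i\quad\Longrightarrow\quad a_L\colon X_U\xrightarrow{\sim}(X^k_H)_U. \tag{3}$$
In both criteria the lower bounds add up to $k$, while the degrees of $L$ add up to $k+1$.

**Proof of (a).** If $X_s$ is integral, every $L$ satisfies both criteria. So $X_U$, $Y_U$ and $(X^k_H)_U$ are isomorphic, and $\delta=a_L\circ\varphi_L^{-1}$ extends to an isomorphism over $U$. Whether $\delta$ extends to an isomorphism is an étale local question: it asks whether the closure of its graph projects isomorphically to both factors. Hence $Y\cong X^k_H$ over the locus of integral fibres.

If $X_s=C_1\cup C_2$, let $\theta_1,\theta_2$ be the lower bounds in either criterion. By (P2) we can choose $L$ with
$$L\cdot C_1=\lceil\theta_1\rceil\ \ge\ \theta_1,\qquad L\cdot C_2=k+1-\lceil\theta_1\rceil\ >\ \theta_2 .$$
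This suffices for (2). For (3), the number $\theta_1=k(H\cdot C_1)/n$ is not an integer, since $\gcd(k,n)=1$ and $0<H\cdot C_1<n$. So both inequalities are strict in that case.

Thus one choice of $L$ gives $X_U\cong Y_U$, and another gives $X_U\cong(X^k_H)_U$. This proves (a), and with it Theorem A. ∎

**Proof of (b).** Replacing $\delta$ by $\delta+mH$ changes $k$ to $k+mn$ and $B$ to $B+emH$. Taking $m\gg0$, we may assume that $B$ is $f$-ample and $k>0$. Part (a) still holds, since $k$ is still coprime to $n$.

Near any closed point $s$, choose $L$ satisfying (2). By Lemma 3, $eL-B$ is relatively ample over $U$, and hence so is $(ek)L-kB$. Since $B$ has fibre degree $ek$, this is the hypothesis of Lemma 4 for the polarization $B$ and the same $L$. Therefore $\delta=a_L\circ\varphi_L^{-1}$ extends to an isomorphism $Y_U\to(X^k_B)_U$. As $s$ was arbitrary, $\delta$ extends to an isomorphism $Y\to X^k_B$. ∎

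## 5. Two consequences

Theorem B also recovers Morimura's identification of the relative Jacobians, and his theorem that an equivalence of generic fibres implies an $S$-linear one [Mo, Theorem 1.6]. Neither was used above.

**Corollary.** *Let $f,g$ be mild, with $K$-linearly derived equivalent generic fibres.*

*(i) The relative Jacobians $X^0_H$ and $Y^0_A$ are isomorphic over $S$.*

*(ii) If $S$ is projective, there is an $S$-linear exact equivalence $D^b(X)\simeq D^b(Y)$.*

*Proof.* (i) A pure one-dimensional sheaf with $\chi=0$ is semistable if and only if all its subsheaves have $\chi\le0$. This condition does not involve the polarization. Given polarizations $H$ and $H'$, the sheaves having the Hilbert polynomial of $\mathcal O_{X_s}$ for both form a common open and closed part of $M^0_H$ and $M^0_{H'}$. This part contains the generic fibre, so $X^0_H$ is independent of $H$.

Each isomorphism $\varphi_L\colon X_U\to Y_U$ therefore identifies the relative Jacobians over $U$. By the computation in (1), it acts on degree zero classes of the generic fibre by $\sum m_jy_j\mapsto-\sum m_j\delta(y_j)$. This map is defined over $K$ and is independent of $L$. It extends to an isomorphism étale locally, hence over $S$.

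(ii) We use [BM2, Theorem 1.2]. Let $X\to S$ be a flat genus one fibration of smooth projective varieties, with $K_X$ of degree zero on all curves in fibres. Let $Y$ be a projective irreducible component of the relative moduli space of stable sheaves, of dimension $\dim X$ and equidimensional over $S$. The theorem says that a universal sheaf, if one exists, induces an equivalence $D^b(Y)\to D^b(X)$.

The condition on $K_X$ holds by (P1). Adding a pullback from $S$ makes $B$ ample without changing stability. By Theorem B(b) and Lemma 4, $Y\cong X^k_B$ is a component of the required kind. Its sheaves $F$ have coprime Euler characteristics $\chi(F)=k$ and $\chi(F(H))=k+n$, so a universal sheaf exists [HL, Theorem 4.6.5]. It lives on $Y\times_SX$, so the equivalence is $S$-linear by the projection formula. ∎
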